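# Subdiffusion of topological charges in kagome qubit ice

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the charge-ordered Ice-II phase of kagome ice, the spins evolve mainly through the motion of fractionalized topological charges. Quantum annealing experiments have imaged this motion and described it as a random walk, while simulations of two-dimensional ice suggest that it is anomalously slow. Here we prove that an isolated charge does not diffuse. In the thermodynamic limit its mean-square displacement lies between $ct^{1/2}$ and $Ct^{\alpha}$, with an exponent $\alpha<1$ that does not depend on the field. Letting the background relax through hexagon flips, at any rate, does not restore diffusion: the displacement is then $O(t/\ln t)$. To first order in a transverse field, a coherently driven charge spreads sub-ballistically, with a power-law bound, and has infinite effective mass. The proofs combine an exact solution for the spins around one charge with a multiscale construction of a nearly conserved position.

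## Introduction

A vacancy in a crystal leaves no record of its path, and over long times it diffuses. A defect in spin ice is different. Each step reverses a spin, so the defect rewrites the medium through which it must later move. This memory might only reduce the diffusion constant, or it might destroy diffusion altogether.

Kagome ice is a natural place to decide the question. Its Ice-II phase has ordered charges and disordered spins, and its ground states are the dimer coverings of the honeycomb lattice [1]. Lopez-Bezanilla *et al.* [2] induced this phase in a quantum annealer. They showed that its kinetics is carried by topological charges, with occasional flips of closed loops, and that near the field of largest gap the motion of charges dominates over pair creation. They described that motion as a random walk but did not determine its law. Later devices have removed the need for multi-qubit chains [3], and in square ice they have measured spreading between diffusive and ballistic [4].

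Anomalous defect motion has been proposed phenomenologically [5] and seen in simulations of worm algorithms [6], square ice [7] and dimer models [8], with a reported mean-square displacement near $t^{0.86}$. Related memory effects slow the coarsening of kagome charge order [9], whereas monopoles in three dimensions remain diffusive [10]. Ref. [6] asks for a theory of the exponents even for uniform honeycomb dimers. To our knowledge, it has not been proved that the diffusion constant vanishes.

Here we prove power-law subdiffusion of an isolated Ice-II charge, together with a power-law lower bound that excludes localization. We then show that loop flips do not restore a nonzero diffusion constant, and we extend the upper bound to coherent quantum pulses. All results are analytical.

## Results

### Charges of the Ice-II phase

Place spins $s_i=\pm1$ on the edges of a honeycomb lattice with sublattices $A$ and $B$ and unit edge length. The Hamiltonian is

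$$H=J\sum_{\langle i,j\rangle}s_is_j-h\sum_i s_i-\Gamma\sum_i\sigma_i^x,\qquad 0<h<4J. \tag{1}$$

Call an edge a *dimer* if its spin is $-1$. Up to a constant, a vertex with $k$ dimers has classical energy

$$\varepsilon_0=4J-h,\qquad \varepsilon_1=0,\qquad \varepsilon_2=h,\qquad \varepsilon_3=4J+2h .$$

A vertex with no dimer, a *monomer*, violates the ice rule. A vertex with two, a *double*, violates the charge order. A monomer on $A$ and a double on $B$ carry the same topological charge. The opposite charge is obtained by exchanging the sublattices.

We study configurations $\omega$ with one such charge, at position $x$, and exactly one dimer at every other vertex. The single flips that stay in this sector are the *hops*. A monomer at $a$ can add any of its three edges $ab$ and become a double at $b$. A double can remove either of its two dimers and become a monomer.

### An isolated charge

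To define the ensemble, take an $L\times L$ torus and give equal weight to all dimer coverings with two monomers, one at the origin $o\in A$ and one anywhere on $B$.

**Proposition 1.** *As $L\to\infty$ this ensemble converges locally to a probability measure $\nu$ in which $o$ is the only monomer. For distinct edges $a_ib_i$ not touching $o$,*

$$\nu(a_1b_1,\dots,a_kb_k\in\omega)=\det\big[K(a_i,b_i)\,G(a_i,b_j)\big]_{i,j=1}^k, \tag{2}$$

*where $K$ is a sign and $G$ is the explicit integral (8).*

Write $\nu_a$ for the translate with the monomer at $a$. Three exact properties pass from the torus to the limit:

- $\nu$ is invariant under the rotations and reflections that fix $o$.
- $\nu$ is invariant under flips of alternating hexagons.
- The move $\omega\mapsto\omega+ab-a'b$ carries $\nu_a$, restricted to $\{a'b\in\omega\}$, onto $\nu_{a'}$, restricted to $\{ab\in\omega\}$.

### Quasi-classical kinetics

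Let each hop from a monomer occur at rate $w_+>0$ and each hop from a double at rate $w_->0$. For thermal kinetics $w_+/w_-=e^{-(2h-4J)/T}$. Let every alternating hexagon also flip at rate $\kappa\ge0$. This is the kinetics observed in Ref. [2] in the dilute limit, with pair creation and annihilation omitted. At $h=2J$, zero-temperature Metropolis dynamics is exactly the case $w_\pm=1$, $\kappa=0$.

Weight the monomer states by the measures $\nu_a$. Weight each double state by $w_+/w_-$ times either adjacent monomer state; the third property above makes the two choices agree. The resulting measure $\mu$ is translation invariant and satisfies detailed balance. We write $\langle\cdot\rangle$ for the normalized average with the charge initially in a given unit cell.

**Theorem 1.** *There is an absolute constant $\alpha<1$ such that, for all $w_\pm>0$, $\kappa\geq0$ and $t\ge t_0$,*

$$c\,t^{1/2}\;\le\;\big\langle|x_t-x_0|^2\big\rangle\;\le\;C\Big(t^{\alpha}+\frac{\kappa t}{\ln t}\Big). \tag{3}$$

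*The positive constants $c$, $C$, $t_0$ depend only on $w_\pm$.*

For $\kappa=0$, any dynamical exponent defined by $\langle|x_t-x_0|^2\rangle\sim t^{2/z}$ therefore obeys $2<z\le4$. The diffusion constant is zero for every $\kappa$.

### Quantum-driven kinetics

At $h=2J$ a hop costs no energy, while any other flip costs at least $4J$. For $\Gamma,|h-2J|\ll J$, first-order degenerate perturbation theory gives

$$H_1=\varepsilon-\Gamma\mathsf A .$$

Here $\varepsilon$ equals $\varepsilon_0$ on monomer states and $\varepsilon_2$ on double states, and $\mathsf A$ is the adjacency operator of the hops. In this subsection the ensemble, and the measure defining the Hilbert space, is $\mu$ with $w_+=w_-$.

**Theorem 2.** *Let $\alpha$ be as in Theorem 1.*

*(a) Apply $n$ identical cycles. Each is a coherent evolution under $H_1$ with a time-symmetric pulse of area $\Theta=\int|\Gamma|\,dt$, followed by readout of all spins. If $n\Theta^2\ge1$, then*

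$$\big\langle|x_n-x_0|^2\big\rangle\le C\,(n\Theta^2)^{\alpha}.$$

*(b) For constant $\Gamma>0$, the bottom of the spectrum of $H_1$ is*

$$\varepsilon_*=2J-\sqrt{(h-2J)^2+6\Gamma^2}.$$

*It has a positive generalized eigenfunction $\psi$ that depends only on the type of defect. Let $\Psi=\psi\,g(x/\ell)$, with $g\neq0$ smooth and compactly supported. For large $\ell$ and $t$,*

$$\big\|e^{-i(H_1-\varepsilon_*)t}\Psi-\Psi\big\|\le C\,t^{\alpha/2}\ell^{-1}\|\Psi\|,$$

*where $C$ depends on $g$, $\Gamma$ and $h-2J$.*

Part (a) is the coherent limit of the pulse-and-readout protocol of Ref. [2]. With $n=1$ it bounds the spreading by $(\Gamma t)^{2\alpha}$, which is below the ballistic law. Part (b) says that a packet of width $\ell$ is unchanged for times $t\ll\ell^{2/\alpha}$. A particle of finite mass would spread by $t\sim\ell^2$, so in this sense the mass is infinite.

### The dressed position

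A hop changes the polarization of the surrounding spins by minus the displacement. The charge position plus the local polarization is therefore conserved, except for an error from the edge of the region over which the polarization is measured. In two dimensions a logarithmic cutoff makes this error small. The same geometry gives vortices a logarithmically divergent friction [11]. Repeating the correction scale after scale turns the small factor into a power law.

**Proposition 2.** *There is an absolute $\gamma>0$ with the following property. For every $R\ge2$ there is a translation-covariant function $X(\omega)\in\mathbb R^2$ such that*

$$|X-x|\le R,\qquad \Big\langle\sum_{\rm hops}|\Delta X|^2\Big\rangle\le CR^{-\gamma},\qquad \Big\langle\sum_{\rm hexagon\ flips}|\Delta X|^2\Big\rangle\le\frac{C}{\ln R}. \tag{4}$$

The upper bounds in both theorems follow with $\alpha=2/(2+\gamma)$. The lower bound comes from an exact conserved current in configuration space, built from the Kasteleyn sign.

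## Discussion

We have shown that the walk of an isolated Ice-II charge is subdiffusive at every field in the phase. The field changes the hopping rates, but it cannot produce a nonzero diffusion constant, and neither can hexagon flips. The construction is specific to two dimensions, since in three dimensions a cutoff function cannot have small gradient energy. This is consistent with Ref. [10].

The results have three limits. First, we have not determined the exponent: the numerical value near $0.86$ lies in our window $[1/2,1)$, but our $\gamma$ is not optimized. Second, we treat one charge; at finite density, simulations find a crossover to ordinary diffusion [8]. Third, Theorem 2 concerns $H_1$ and does not control higher orders in $\Gamma/J$. An annealer with one qubit per spin [3], with a single charge imposed through the boundary, could test the bounds and measure the exponent.

## Methods

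Constants $c,C>0$ may change from line to line. They are absolute except where rates or wave packets appear.

### Green function around a monomer

We use Kenyon's discrete exponentials [12] in a lattice version of Sommerfeld's solution for diffraction on a two-sheeted plane. Inverse Kasteleyn matrices on double covers were used for monomers in Refs. [13,14].

Let $\zeta=e^{2\pi i/3}$. Label vertices by $n\in\mathbb Z^3$, with coordinate sum $0$ on $A$ and $1$ on $B$, and identify $n$ with the point $n_0+n_1\zeta+n_2\zeta^2$. The neighbours of $a\in A$ are $a+\mathbf e_j$. Define

$$u_j(\lambda)=\zeta^j(1-\lambda\zeta^j),\qquad E_n=\prod_{j=0}^2u_j^{n_j},\qquad Q_b=\frac{E_b}{1-\lambda^3}.$$

Since $\sum_ju_j=0$ and $\prod_ju_j=1-\lambda^3$,

$$\sum_jQ_{a+\mathbf e_j}=0,\qquad Q_bE_{-a}=Q_{b-a}. \tag{5}$$

The poles of $Q_b$ are the points $\zeta^{-j}$ with $b_j\le0$. Because $\operatorname{Re}(b\zeta^{-j})=(3b_j-1)/2$, none lies in the half-plane $\operatorname{Re}(b\lambda)>0$. Also $Q_b=O(|\lambda|^{-2})$ at infinity.

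Put $\rho=|\lambda|$ and $\hat\rho=\rho/(1+\rho^2)$. We claim that

$$|E_a|\le e^{-|a|\hat\rho/6}\ \ \text{if }|\arg(a\lambda)|\le\tfrac12,\qquad |Q_b|\le\frac{Ce^{-c|b|\hat\rho}}{1+\rho^2}\ \ \text{if }|\arg(b\lambda)|\le\tfrac14. \tag{6}$$

Let $q_j=\cos(2\pi j/3+\arg\lambda)$ and $q_j'=\cos(2\pi j/3-\arg a)$. Then $|u_j|^2=(1+\rho^2)(1-2\hat\rho q_j)$ and $a_j=\frac23|a|q_j'$, so

$$\ln|E_a|=\tfrac13|a|\sum_jq_j'\ln(1-2\hat\rho q_j).$$

A term of the sum with $q_jq_j'\ge0$ is at most $-\hat\rho q_jq_j'$. A term with $q_jq_j'<0$ has $|q_j|+|q_j'|\le\frac12$ and is at most $\hat\rho/4$. Since $\sum_jq_jq_j'=\frac32\cos\arg(a\lambda)>\frac54$, the first bound follows.

For the second, write $Q_b=E_{b-\mathbf e_j}/(u_ku_l)$, where $q_j$ is the largest of the three cosines. Then $|u_ku_l|\ge(1+\rho^2)/2$, and the first bound applies when $|b|\ge5$. The finitely many other $b$ are absorbed in $C$.

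The Green function without a monomer is

$$G_0(b)=c_0\int Q_b\,d\lambda,\qquad c_0=\frac{\sqrt3}{2\pi},$$

integrated from $0$ to $\infty$ along any ray with $\operatorname{Re}(b\lambda)>0$. By (6), $|G_0(b)|\le C/|b|$. Also $G_0(\mathbf e_j)=c_0\int_0^\infty d\rho/(1+\rho+\rho^2)=\frac13$. For $a\ne o$, the ray $\arg\lambda=-\arg a$ serves for all three neighbours. Hence (5) gives $\sum_jG_0(a+\mathbf e_j)=\delta_{ao}$.

Now give each vertex $v\neq o$ a real argument $\theta_v$. For $a\ne o$ put $\tilde\lambda=\lambda e^{i\theta_a}$, and for $|\arg\tilde\lambda|<\pi$ define

$$F_a(\lambda)=\frac1\pi\int_0^\infty E_{-a}(-se^{-i\theta_a})\Big(\frac{\tilde\lambda}{s}\Big)^{1/2}\frac{ds}{s+\tilde\lambda}. \tag{7}$$

This integral would equal $1$ if $E_{-a}$ were replaced by $1$. Rotating the $s$ contour shows that $F_a$ continues, analytically and boundedly, past both sides of the slit $\arg\tilde\lambda=\pm\pi$. By the Plemelj formula, its two boundary values there sum to $2E_{-a}$. For $|\theta_b-\theta_a|<3\pi/2$ set

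$$G(a,b)=G_0(b-a)-c_0\int_{\arg\tilde\lambda=\beta}Q_bF_a\,d\lambda, \tag{8}$$

where $|\beta|\le\pi$ and $|\beta+\theta_b-\theta_a|<\pi/2$. By Cauchy's theorem the choice of $\beta$ does not matter.

If $\pi/2<\theta_b-\theta_a<3\pi/2$, both $\theta_b$ and $\theta_b-2\pi$ are allowed, with $\beta=-\pi$ and $\beta=\pi$ respectively. The two values of $G$ sum to $2G_0(b-a)-2c_0\int Q_{b-a}\,d\lambda$, integrated along the slit. This vanishes because $\operatorname{Re}((b-a)\lambda)>0$ there. So $G$ extends to all $\theta_b$ and changes sign under $\theta_b\to\theta_b+2\pi$.

Finally, fix the arguments by a cut: a ray from $o$, just below the positive real axis, that meets no other vertex. Let $K(a,b)=-1$ on edges crossing the cut, $+1$ on all other edges, and $0$ for non-neighbours.

**Lemma 1.** *For $a,a'\ne o$,*

$$\sum_bK(a',b)G(a,b)=\delta_{aa'},\qquad |G(a,b)|\le\frac{C}{|a-b|}\Big(\frac{|a|}{|b|}\Big)^{1/2}. \tag{9}$$

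*If $a$ and $b$ are neighbours, then $K(a,b)G(a,b)=\frac13+O(1/|a|)$.*

*Proof.* By antiperiodicity we may take $|\theta_{a'}-\theta_a|\le\pi$. Since $|a'|\ge\sqrt3$, its three neighbours have arguments within $\pi/4$ of $\theta_{a'}$. One value of $\beta$ then serves for all three. Their integrals cancel by (5), and $G_0$ supplies $\delta_{aa'}$.

For the bounds take $|\theta_b-\theta_a|\le\pi$. Choose $\beta$ with $|\beta|\le\pi-\frac18$ and $|\beta+\theta_b-\theta_a|\le\frac18$, so that $|s+\tilde\lambda|\ge c(s+\rho)$. Inserting (6) in (7), and then in (8), gives

$$|F_a|\le C\min\{1,(|a|\hat\rho)^{-1/2}\},\qquad |G(a,b)-G_0(b-a)|\le C(|a||b|)^{-1/2}.$$

This proves the last claim, and (9) for $|b|\le10|a|$.

If $|b|>10|a|$, the same ray serves for $b-a$, so $G=c_0\int Q_b(E_{-a}-F_a)\,d\lambda$. Suppose $\rho\le c/|a|$. Then $|E_{-a}(\lambda)-E_{-a}(0)|\le C|a|\rho$, and on the slit the corresponding difference is at most $C\min\{1,|a|s\}$. Hence (7) gives $|E_{-a}-F_a|\le C(|a|\hat\rho)^{1/2}$. The case $1/\rho\le c/|a|$ is identical, with an expansion about infinity. For all other $\rho$ we have $|a|\hat\rho\geq c$, and we bound $Q_{b-a}$ and $Q_bF_a$ separately by (6). Altogether,

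$$|G(a,b)|\le C\int_0^\infty(|a|\hat\rho)^{1/2}e^{-c|b|\hat\rho}\frac{d\rho}{1+\rho^2}\le C|a|^{1/2}|b|^{-3/2}.\qquad\square$$

### Thermodynamic limit

We now prove Proposition 1.

**Signs.** Take an alternating cycle of length $2k$ that avoids $o$, in a configuration with its monomer at $o$. By Euler's formula, $k-1$ has the parity of the number of enclosed vertices. The enclosed vertices other than $o$ are matched among themselves. So $k-1$ is odd exactly when the cycle surrounds $o$, which is when it crosses the cut an odd number of times. Therefore

$$(-1)^{k-1}\prod_{\rm cycle}K=1, \tag{10}$$

which is Kasteleyn's condition.

**Bounds on the torus.** Let $Z(S)$ count the dimer coverings of the torus with the vertices $S$ removed, and let $Z=Z(\emptyset)$. Superpose two coverings and exchange them along the path that starts at $a$, as in Ref. [15]. This injection gives, for distinct $a,a'\in A$ and $b,b'\in B$,

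$$\begin{aligned}Z(a,b)Z(a',b')&\le Z\,Z(a,a',b,b')+Z(a',b)Z(a,b'),\\ Z\,Z(a,a',b,b')&\le Z(a,b)Z(a',b')+Z(a,b')Z(a',b).\end{aligned}$$

In the first line let $(a,b)$ attain the maximum $Z_{\max}$ of $Z(a,b)$. Let $(a',b')$ be a translate with $b'\neq b$ adjacent to $a$. Adding the dimer $ab'$ shows that $Z(a,b')\le Z$ and $Z(a,a',b,b')\le Z_{\max}$. Hence $Z_{\max}\le2Z$.

The sum $W=\sum_{v\in B}Z(a,v)$ does not depend on $a$. The second line now yields

$$\sum_vZ(o,a,b,v)\le4W. \tag{11}$$

**The second monomer escapes.** By Kasteleyn's formula [16,17], $Z$ is half a signed sum of four determinants, with periodic or antiperiodic boundary conditions. One of the four matrices, $\tilde K$, thus has $|\det\tilde K|\ge Z/2$. Cramer's rule gives $|\tilde K^{-1}(a,v)|\le2Z(a,v)/Z$, so $\|\tilde K^{-1}\|\le2W/Z$.

The singular values of $\tilde K$ are $|1+z_1+z_2|$ with $z_1^L,z_2^L=\pm1$, and the smallest is $O(1/L)$. So $W\ge cLZ$, and the second monomer occupies any given vertex with probability $O(1/L)$.

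**Identification of the limit.** Fix a disc of radius $R$ about $o$. Condition on the data $\xi$ consisting of the second monomer, assumed outside the disc, and all edges that do not have both ends inside. What remains is a uniform covering of a planar graph $D_\xi$, which excludes $o$.

By (10) and Kenyon's formula [17], its edge probabilities are given by (2) with $G$ replaced by the inverse $K_\xi^{-1}$ of $K$ restricted to $D_\xi$. By Cramer's rule, $|K_\xi^{-1}(a',b)|$ is at most the number of coverings of $D_\xi\setminus\{a',b\}$ divided by the number of coverings of $D_\xi$. Its mean over $\xi$ is therefore at most $4$, by (11).

Multiply the identity in (9) by $K_\xi^{-1}(a',b)$ and sum over $a'\in D_\xi$. For fixed $a,b$ and large $R$ this gives

$$K_\xi^{-1}(a,b)-G(a,b)=\sum_{a'\in D_\xi,\ b'\notin D_\xi}G(a,b')K(a',b')K_\xi^{-1}(a',b).$$

There are $O(R)$ possible terms, all at the rim of the disc, and each has mean absolute value $O(R^{-3/2})$. So $K_\xi^{-1}(a,b)\to G(a,b)$ in probability as $L\to\infty$ and then $R\to\infty$. The conditional probabilities are bounded, so their means converge to (2). $\square$

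### Flux fluctuations

Let $n_e\in\{0,1\}$ indicate a dimer on the edge $e$. Let $r_e$ be the distance from $o$ to its midpoint, and $|e-e'|$ the distance between midpoints.

**Lemma 2.** *There is $\delta_0>0$ with the following property. Let $\delta\le\delta_0$ and $1\le R'\le R$. Suppose that real coefficients $\tau_e$ vanish for $r_e>R$ and satisfy*

$$|\tau_e|\le\frac{\delta}{r_e+R'},\qquad |\tau_e-\tau_{e'}|\le\frac{\delta|e-e'|}{r_e^2}\quad\text{for parallel edges with }|e-e'|\le r_e/2 .$$

*Then, with $\Lambda=\ln(1+R/R')$,*

$$\ln\nu\Big[\exp\sum_e\tau_e(n_e-\nu[n_e])\Big]\le C\delta^2\Lambda .$$

*Proof.* Put $d_e=e^{\tau_e}-1$, which obeys the same hypotheses with $2\delta$. Let $\mathcal G$ be the kernel in (2); edges touching $o$ are empty and can be omitted. Then $\nu[e^{\sum\tau_en_e}]=\det(1+d\mathcal G)$. We expand the logarithm in the traces $\operatorname{Tr}(d\mathcal G)^n$.

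In any cyclic product the factors $(|a|/|b|)^{1/2}$ of (9) cancel, up to a constant per factor. So each $\mathcal G(e,e')$ may be bounded by $C/(1+|e-e'|)$.

*Orders $n\ge3$.* Compare the sums with integrals and use coordinates $z=e^{s+i\theta}$. The expression $\prod_id^2z_i/(|z_i||z_i-z_{i+1}|)$ becomes a cyclic convolution, on the cylinder, of

$$k(s,\theta)=(2\cosh s-2\cos\theta)^{-1/2}.$$

This function is in $L^1\cap L^{3/2}$, so Young's inequality gives $\|k^{*n}\|_\infty\le\|k\|_{3/2}^3\|k\|_1^{n-3}$. The remaining integral, over $|z_1|\le CR$ with weight $|z_1|/(|z_1|+R')$, is $O(\Lambda)$. Thus $|\operatorname{Tr}(d\mathcal G)^n|\le(C\delta)^n\Lambda$. For small $\delta$ the series converges, and these orders contribute $O(\delta^3\Lambda)$.

*Order one.* This is $\sum_e\tau_e\nu[n_e]+O(\delta^2\Lambda)$.

*Order two.* This is $\frac12\operatorname{Var}(\sum_ed_en_e)-\frac12\sum_ed_e^2\nu[n_e]$. It suffices to prove

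$$\Big|\sum_{e'}d_{e'}\operatorname{Cov}(n_e,n_{e'})\Big|\le\frac{C\delta}{r_e}, \tag{12}$$

since multiplying by $|d_e|$ and summing bounds the variance by $C\delta^2\Lambda$.

By (2) and (9), $|\operatorname{Cov}(n_e,n_{e'})|\le C(1+|e-e'|)^{-2}$. This proves (12) for bounded $r_e$. For any $e$, it also handles the edges with $|e-e'|>r_e/2$.

For the nearer edges we use the fact that the number of dimers at each vertex is fixed. The sum in (12) is therefore unchanged if we subtract $g(a')+g(b')$ from $d_{a'b'}$, for any finitely supported $g$.

Let $d^{(j)}$ be the value of $d$ on the edge $(a,a+\mathbf e_j)$, where $a$ is the $A$ end of $e$. Solve $l(\zeta^j)+l_0=d^{(j)}$, for $j=0,1,2$, for a real linear form $l$ and a constant $l_0$. Set $g(a')=-l(a'-a)$ and $g(b')=l(b'-a)+l_0$. Multiply $g$ by a cutoff, with gradient $O(1/r_e)$, that is $1$ within distance $r_e/8$ of $e$ and $0$ beyond $r_e/4$.

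After the subtraction, the coefficients with $|e-e'|\le r_e/2$ are $O(\delta(1+|e-e'|)/r_e^2)$. Their contribution is $O(\delta/r_e)$, which proves (12). $\square$

### Construction of the dressed position

We now prove Proposition 2. Orient every edge from $A$ to $B$ and give it flux $\Phi_e=\frac13-n_e$. The net outflow is $1$ at the charge and $0$ elsewhere. A hop from $x$ to $x'$ lowers the flux from $x$ to $x'$ by one.

Take scales $R_0=1$ and $R_{k+1}=e^{m_k}R_k$, with $m_k\ge m_0$ and $e^{m_0/3}\ge10$. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\frac13]$ and $0$ on $[\frac23,\infty)$. Define the cutoff and the local polarization by

$$\varphi_k(z)=\chi\Big(\frac{\ln(|z|/R_k)}{m_k}\Big),\qquad \Pi_k(y)=\sum_e\Phi_e\int_e\varphi_k(z-y)\,dz\in\mathbb R^2 .$$

For $1\le n\le4$ we have $|\nabla^n\varphi_k(z)|\le C/(m_k|z|^n)$.

Let $\mathrm{pr}_k$ be the nearest-point projection onto the disc of radius $R_{k+1}/2$ about zero. Define

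$$X_0=x,\qquad X_{k+1}=M_k(X_k),\qquad M_k(y)=y+\mathrm{pr}_k\big(2[x+\Pi_k(y)-y]\big).$$

By induction $|X_k-x|\le R_k$.

**One step.** Place a monomer at $x=o$ and let $S_k=[-2R_k,2R_k]^2$. For $y\in S_k$, the cutoff $\varphi_k(\cdot-y)$ equals $1$ on the edges at $o$. A hop therefore leaves $x+\Pi_k(y)$ unchanged, and with it the map $M_k$ on $S_k$. The point $X_k$ lies in $S_k$ both before and after the hop.

The Lipschitz constant of $M_k$ on $S_k$ is at most

$$Y_k=\sup_{S_k}\|2\nabla\Pi_k-I\|+\frac{16}{R_{k+1}}\sup_{S_k}|\Pi_k| .$$

Indeed, if the projection never acts on $S_k$, the first term suffices. If it acts, then $\sup|\Pi_k|\ge R_{k+1}/8$, and the Lipschitz constant exceeds the first term by at most $2$. Hence a hop satisfies

$$|\Delta X_N|\le\prod_{k<N}Y_k. \tag{13}$$

Flipping a hexagon at distance $r$ changes $\Pi_k(y)$ by $\pm\oint\varphi_k(z-y)\,dz$. For $y\in S_k$ this is $O(1/(m_kr))$, and it vanishes unless $R_k<r<R_{k+1}$. Each hexagon thus changes at most one of the maps, and the later maps propagate that change. Summing over hexagons,

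$$\sum_{\rm hexagon\ flips}|\Delta X_N|^2\le C\sum_{k<N}\frac1{m_k}\prod_{k<l<N}Y_l^2. \tag{14}$$

A double state has the same maps as an adjacent monomer state, so (13) and (14) hold for it with the $Y_k$ of that state.

**Lemma 3.** *If $m_0$ is large enough, and $m_k=m$ for $n$ consecutive indices $k$, then over those indices*

$$\nu\Big[\prod_kY_k^4\Big]\le(C/m^2)^n ,$$

*with $C$ independent of $m$, $n$ and the starting scale.*

*Proof.* On a square of side $4R_k$, the supremum of a function is at most the sum of the averages of the absolute values of

$$f,\qquad 4R_k\partial_1f,\qquad 4R_k\partial_2f,\qquad 16R_k^2\partial_1\partial_2f .$$

Apply this to the components of $2\nabla\Pi_k-I$ and of $\Pi_k/R_{k+1}$. It shows that $Y_k$ is at most $C$ times an average of quantities $|V_k|$, taken over $y\in S_k$ and finitely many components. Each $V_k$ is an affine function of the $n_e$.

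*Means.* Summation by parts gives $\operatorname{tr}\nabla\Pi_k(y)=\varphi_k(x-y)=1$. At $y=o$, the rotation and reflection symmetries make $\nu[\nabla\Pi_k]$ a multiple of the identity. Therefore

$$\nu[\,2\nabla\Pi_k(o)-I\,]=0 .$$

This cancellation is the reason for the factor $2$ in $M_k$.

By Lemma 1, $\nu[\Phi_e]=O(1/r_e)$. So each scaled derivative of $\nabla\Pi_k$ has mean at most $C\sum_{r_e>R_k}R_k/(mr_e^3)\le C/m$. The same bound controls the shift from $o$ to $y$. The terms coming from $\Pi_k/R_{k+1}$ have mean $O(e^{-m/3})$. Thus $|\nu[V_k]|\le C/m$ in all cases.

*Coefficients.* Whenever $\varphi_k$ is differentiated, the coefficients of $V_k$ are supported in $R_k<r_e<R_{k+1}$. They are $O(1/(mr_e))$, with gradient $O(1/(mr_e^2))$. For the undifferentiated term $\Pi_k/R_{k+1}$, they are at most $1/R_{k+1}$ and are supported in $r_e\le2e^{-m/3}R_{k+1}$. They obey the same gradient bound, and their sum over $k$ is geometric.

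It follows that, for any signs, $\sqrt m\sum_k\pm V_k$ satisfies the hypotheses of Lemma 2. The parameters are $\delta=C/\sqrt m$, $R'$ equal to the starting scale, and $R=e^{nm}R'$. Summing over the $2^n$ signs gives

$$\nu\Big[\exp\Big(\sqrt m\sum_k|V_k|\Big)\Big]\le C^n .$$

Now use $V^4\le24m^{-2}e^{\sqrt m|V|}$, and Jensen's inequality for the averages that bound $Y_k$. $\square$

**Choice of scales.** Fix $m_*\ge m_0$ with $C/m_*^2\le e^{-2}$ in Lemma 3. Use $N\geq1$ scales with $m_k=m_*$, followed by one with $m_N=Nm_*$, and set $X=X_{N+1}$. Then $|X-x|\le e^{2Nm_*}$.

Apply Cauchy–Schwarz to separate the last scale from the others. By Lemma 3, the mean square of the bound (13) is at most $e^{-N}$. The mean of the bound (14) is at most

$$\frac{C}{m_N}\Big(1+\sum_{j\ge0}e^{-j}\Big)\le\frac CN .$$

Take the largest $N$ with $e^{2Nm_*}\le R$, or take $X=x$ if there is none. This proves (4) with $\gamma=1/(2m_*)$. $\square$

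### Upper bounds on the kinetics

For $\kappa>0$, first allow only hexagon flips within a fixed distance of the charge. Detailed balance still holds, and the generator $\mathcal L$ is bounded. Our estimates do not depend on that distance. Since the rates have finite range, the charge trajectory converges in law as the distance grows, and the estimates pass to the limit.

**Theorem 1, upper bound.** We use the standard spectral inequality for reversible chains, with $X$ as an approximate corrector [18,19]. The semigroup $P_t=e^{t\mathcal L}$ is self-adjoint on functions of any fixed lattice momentum $\mathbf k$, with the inner product taken per unit cell. For $F=e^{i\mathbf k\cdot X}$,

$$\big\langle|F(\omega_t)-F(\omega_0)|^2\big\rangle=2\big(F,(1-P_t)F\big)\le2t\,(F,-\mathcal LF)\le t\Big\langle\sum_{\rm moves}\text{rate}\times(\mathbf k\cdot\Delta X)^2\Big\rangle .$$

Divide by $|\mathbf k|^2$, let $\mathbf k\to0$ along each axis, and use Fatou's lemma. With (4) this gives

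$$\big\langle|x_t-x_0|^2\big\rangle\le Ct\Big(R^{-\gamma}+\frac{\kappa}{\ln R}\Big)+8R^2 .$$

The choice $R=t^{1/(2+\gamma)}$ proves the upper bound in (3). $\square$

**Theorem 2(a).** Let $U$ be the pulse operator, acting on the configurations connected by hops to the initial one. For translation-invariant operators define $\|O\|_2^2=\big\langle\sum_{\omega'}|O_{\omega'\omega}|^2\big\rangle$.

Hops preserve $\mu$ when $w_+=w_-$, so $\omega$ and $\omega'$ can be exchanged in this average. Thus $\|O^\dagger\|_2=\|O\|_2$, and the norm is unchanged by multiplication on either side by a translation-invariant unitary. Since $X$ commutes with $\varepsilon$, Duhamel's formula gives

$$\big\langle|X(\omega_1)-X(\omega_0)|^2\big\rangle=\|[X,U]\|_2^2\le\Theta^2\|[X,\mathsf A]\|_2^2\le C\Theta^2R^{-\gamma}.$$

Because $H_1$ is real symmetric and the pulse is time-symmetric, $U^{\mathsf T}=U$. The readouts therefore form a reversible chain. Repeat the preceding argument, using $1-\lambda^n\le n(1-\lambda)$ for $\lambda\in[-1,1]$. It bounds the mean-square displacement by $Cn\Theta^2R^{-\gamma}+8R^2$. Take $R=2(n\Theta^2)^{1/(2+\gamma)}$. $\square$

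**Theorem 2(b).** A monomer has three hops and a double has two. Let $\psi$ take the values $\psi_0$ and $\psi_2$ on these states. The eigenvalue equations are

$$\varepsilon_0\psi_0-3\Gamma\psi_2=\varepsilon_*\psi_0,\qquad \varepsilon_2\psi_2-2\Gamma\psi_0=\varepsilon_*\psi_2,$$

and they have a positive solution for the stated $\varepsilon_*$. Then $\psi^{-1}(H_1-\varepsilon_*)\psi=-\mathcal L$, with $w_+=\Gamma\psi_2/\psi_0$, $w_-=\Gamma\psi_0/\psi_2$ and $\kappa=0$. Hence $H_1\ge\varepsilon_*$. The packets $\Psi$ have energy $\varepsilon_*+O(\ell^{-2})$, so $\varepsilon_*$ is the bottom of the spectrum.

For $u\ge0$ we have $|e^{-iu}-1|^2\le5(1-e^{-u})$. By the spectral theorem,

$$\big\|(e^{-i(H_1-\varepsilon_*)t}-1)\Psi\big\|^2\le C\int\mathbb E_\omega\big|g(x_t/\ell)-g(x_0/\ell)\big|^2d\mu(\omega)\le C\big\langle|x_t-x_0|^2\big\rangle ,$$

where the expectations refer to this classical process. The last step sums over the $O(\ell^2)$ starting cells that contribute. Since $\|\Psi\|^2\ge c\ell^2$, Theorem 1 completes the proof. $\square$

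### Lower bound on the displacement

**A conserved current.** Define a sign $\sigma(\omega)$ on monomer states as follows. Set $\sigma=1$ when the monomer is at $o$. Under the move $\omega'=\omega+ab-a'b$, with $a'\neq a$, require

$$K(a',b)\,\sigma(\omega')=-K(a,b)\,\sigma(\omega). \tag{15}$$

Set $\sigma=0$ on states that such moves do not connect to a state with the monomer at $o$.

To see that this is consistent, view a state as a bijection from $A$ to $B\cup\{*\}$ that sends the monomer to $*$. Each move is a transposition. So (15) tracks the relative permutation sign, times the product of $K$ over the edges that have changed. Between two states with the monomer at $o$, this quantity equals $1$ by (10).

Next define

$$f(b)=\int_{\arg\lambda=-\theta_b}Q_b(\lambda)\,\lambda^{-1/2}\,d\lambda ,$$

which changes sign under $\theta_b\to\theta_b+2\pi$. By (5), $(Kf)(a)=0$ for $a\ne o$. By (6), $|f(b)|\le C|b|^{-1/2}$. Direct substitution gives $f(\mathbf e_j)=e^{i\pi j/3}f(\mathbf e_0)$ with $f(\mathbf e_0)>0$. Hence $(Kf)(o)\ne0$.

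Let $f_R$ be $f$ times a radial cutoff that falls linearly from $1$ at radius $R$ to $0$ at radius $2R$. Then

$$\sum_b|f_R(b)|^2\le CR,\qquad \sum_{a\ne o}|(Kf_R)(a)|^2\le C/R .$$

For every $F\in L^2(\mu)$,

$$\sum_a(Kf_R)(a)\,\nu_a[\sigma F]=\sum_{a,b}K(a,b)f_R(b)\,\nu_a\big[\sigma(\omega)\{F(\omega)-F(\omega+ab)\}\big].$$

This holds because each double state is reached from two monomer states, whose contributions cancel by (15). Isolate the term $a=o$ on the left and apply Cauchy–Schwarz:

$$|\nu[F]|^2\le C\Big(R\,(F,-\mathcal LF)+\frac{\|F\|^2}{R}\Big). \tag{16}$$

Here the inner product is that of $L^2(\mu)$. Hexagon flips only increase the right side.

**Return probability.** We use (16) as a Nash inequality. Let $\mathbf 1_a$ indicate that the charge is at $a$, and put $p(t)=(\mathbf 1_o,P_t\mathbf 1_o)$. For $F=P_t\mathbf 1_o$, the spectral theorem gives

$$\nu[F]=p(t),\qquad\|F\|^2\le p(t),\qquad(F,-\mathcal LF)\le p(t)/t .$$

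Taking $R=\sqrt t$ in (16) yields $p(t)\le Ct^{-1/2}$.

By positivity of $P_t$ and translation invariance, $(\mathbf 1_o,P_t\mathbf 1_a)\le p(t)$ for every $a\in A$. A double is found as a monomer on a neighbouring vertex one time unit later, with probability at least $c$. So the bound $Ct^{-1/2}$ holds for vertices of $B$ as well.

A charge started at $o$ thus lies outside the disc of radius $ct^{1/4}$ with probability at least $\frac12$, for all large $t$. Monomer states have positive weight in $\langle\cdot\rangle$, so the lower bound in (3) follows. $\square$

## References

1. R. Moessner and S. L. Sondhi, Phys. Rev. B **68**, 064411 (2003).
2. A. Lopez-Bezanilla, J. Raymond, K. Boothby, J. Carrasquilla, C. Nisoli and A. D. King, *Kagome qubit ice*, arXiv:2301.01853.
3. P. Narasimhan, S. Humeniuk, A. Roy and V. Drouin-Touchette, arXiv:2310.06698.
4. K. Giergiel and P. Surówka, arXiv:2603.28125.
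5. C. Nisoli, arXiv:2004.11965.
6. G. Rakala, K. Damle and D. Dhar, Phys. Rev. E **103**, 062101 (2021); arXiv:1812.11861.
7. R. Sutcliffe and J. G. Rau, *Thermal conductivity of square ice*, arXiv:2111.14872.
8. N. Chakraborty, M. Heyl and R. Moessner, Phys. Rev. Research **8**, 033118 (2026).
9. Z. Fan and G.-W. Chern, arXiv:2612.29195.
10. Y. Pei, C. Castelnovo and R. Moessner, arXiv:2607.21827.
11. B. Yurke, A. N. Pargellis, T. Kovacs and D. A. Huse, Phys. Rev. E **47**, 1525 (1993).
12. R. Kenyon, Invent. Math. **150**, 409 (2002).
13. J. Dubédat, J. Amer. Math. Soc. **28**, 1063 (2015).
14. R. Kenyon and D. B. Wilson, *The Green's function on the double cover of the grid and application to the uniform spanning tree trunk*, arXiv:1708.05381.
15. C. Kenyon, D. Randall and A. Sinclair, J. Stat. Phys. **83**, 637 (1996).
16. P. W. Kasteleyn, J. Math. Phys. **4**, 287 (1963).
17. R. Kenyon, Ann. Inst. H. Poincaré Probab. Statist. **33**, 591 (1997).
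18. C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986).
19. K. Ball, Geom. Funct. Anal. **2**, 137 (1992).
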